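\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{A Direct Solution of Akhiezer's Minimal Problem on Two Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of N.~I.~Akhiezer's description of the monic polynomials
of least $L^1$ norm on two intervals. One contour integral verifies the solution
for every degree and every position of the intervals, and also gives the exact
value of the minimum.
\end{abstract}

\S 1. The deviation of a polynomial from zero can be measured by its largest
modulus, by its mean square, or by the integral of its modulus. For the last of
these measures, Korkin and Zolotarev \cite{KZ} found that the least value of
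\[
 \int_{-1}^{1}|x^n+p_1x^{n-1}+\cdots+p_n|\ud x
\]
is $2^{1-n}$. It is attained by $2^{-n}\sin(n+1)t/\sin t$, where $x=\cos t$.

In 1936 Akhiezer \cite{A} solved the same problem for two intervals in terms of
elliptic functions. He works from necessary conditions. He locates the zeros of a
solution by variation and converts the conditions for an extremum into four
equations of Pell type. Solving these gives two candidates for each degree, one of
which is then eliminated by a count of zeros.

The later treatments known to us also choose among candidates. Akhiezer and Krein
pass to Markov's $L$-problem of moments, in which $2^g$ moment sequences have to be
examined when there are $g$ gaps (\cite[Ch.~VIII, \S 9]{KN}). Peherstorfer
\cite{P88} expresses the solution through orthogonal polynomials for the one among
$2^g$ weights which gives the least norm. Both methods are described by Yuditskii
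\cite{Y}, who rederives the second and extends it to entire functions. To obtain
Akhiezer's theorem from them, one must still compute the orthogonal polynomials and
decide between the weights.

Here we write the solution down and verify it. We need no existence argument,
variation of zeros, Pell equation, moment problem or orthogonal polynomials. There
is no second candidate, and the parity of $n$ plays no role. The proof occupies
\S\S 2--4, and the theorem is stated when it is reached in \S 4. The rest of the
paper derives the supplementary assertions of \cite{A}. We use only elementary
function theory and standard properties of Jacobi's functions, which are recalled
where they are needed.

The separate ingredients are known. It is classical that a polynomial is minimal if
its sign is orthogonal to all lower powers (\cite[Ch.~3, Theorem~10.4]{DL}). On the
circle and on the line, such signs have been obtained from analytic functions $w$
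with boundary values of modulus one; see Peherstorfer \cite{P79}, and Littmann and
Spanier \cite{LS}, who use the power series of $\log\frac{1+w}{1-w}$. The same
logarithm underlies Pommerenke's formula \cite{Po} for the analytic capacity of a
real set, which corresponds to $n=0$. Making a function single-valued by means of a
point in each gap is familiar from Widom \cite{W}. Finally, our function
(\ref{w}) is of the same kind as the function $\Omega$ with which Akhiezer counts
zeros. What we add is the observation that this function also proves minimality,
by way of formulas (\ref{f}) and (\ref{key}).

\bigskip

\S 2. Fix $-1<\alpha<\beta<1$ and $n\geq1$, and put
$E=[-1,\alpha]\cup[\beta,1]$ and $N=n+1$. The problem reads:
\emph{Determine all real polynomials $P(x)=x^n+p_1x^{n-1}+\cdots+p_n$ which minimize}
\[
 I[P]=\int_E|P(x)|\ud x .
\]

Let $D$ be the extended plane cut along $E$, and let
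\[
 r(x)=\sqrt{(x+1)(x-\alpha)(x-\beta)(x-1)}
\]
be the branch in $D$ which behaves like $x^2$ at infinity. On the upper edge of
$(\beta,1)$ we have $r=\ii|r|$, and on that of $(-1,\alpha)$ we have $r=-\ii|r|$.
Hence, for any $c\in[\alpha,\beta]$, on \emph{both} intervals
\begin{equation}\label{sign}
 \frac{x-c}{r(x\pm\ii0)}=\mp\ii\left|\frac{x-c}{r(x)}\right| .
\end{equation}

Suppose that we have a number $c\in[\alpha,\beta]$ and a function $w$, holomorphic
in $D$ and continuous up to the edges of the cuts, such that
\begin{itemize}
\item[(a)] $w(x\pm\ii0)=e^{\mp\ii\theta(x)}$ on $E$, with $\theta$ real and continuous;
\item[(b)] $w=\lambda x^{-N}+O(x^{-N-1})$ at infinity, with $\lambda>0$;
\item[(c)] $(x-c)/w$ has no pole at a finite point of $D$.
\end{itemize}
We claim that the problem is then solved by
\begin{equation}\label{f}
 f(x)=\lambda\,\frac{x-c}{r(x)}\left(\frac1w-w\right).
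\end{equation}

By (c), $f$ is holomorphic in $\mathbb C\setminus E$. By (a) and (\ref{sign}), it
has the same boundary value on both edges, namely
\begin{equation}\label{fE}
 f(x)=2\lambda\left|\frac{x-c}{r(x)}\right|\sin\theta(x).
\end{equation}
It therefore extends holomorphically across the interior of $E$. At each of the
four end points $x_0$ it is $O(|x-x_0|^{-1/2})$, so these singularities are
removable. By (b), $f\sim x^n$ at infinity. Thus $f$ is a monic polynomial of
degree $n$, and it is real by (\ref{fE}).

By the maximum principle $|w|\leq1$. For $0<s<1$ the principal branch
\[
 L(x)=\log\frac{1+sw}{1-sw}=\frac{2s\lambda}{x^{n+1}}+O\!\left(\frac1{x^{n+2}}\right)
\]
is therefore holomorphic in $D$ and continuous up to the edges, where by (a)
\[
 L(x-\ii0)-L(x+\ii0)=2\ii\arctan\frac{2s\sin\theta(x)}{1-s^2}.
\]
Let $P$ be any real monic polynomial of degree $n$. Integrating $PL$ over a large
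circle and contracting the contour onto the cuts, we find
\[
 2\pi\ii\cdot2s\lambda=2\ii\int_EP(x)\arctan\frac{2s\sin\theta(x)}{1-s^2}\ud x .
\]
As $s\to1$, the arctangent tends boundedly to $\frac\pi2\sgn\sin\theta$. In view of
(\ref{fE}), this gives
\begin{equation}\label{key}
 \int_EP(x)\sgn f(x)\ud x=4\lambda .
\end{equation}
The identity holds in particular for $P=f$. Consequently
\begin{equation}\label{min}
 I[P]\geq4\lambda=I[f],\qquad\text{with equality exactly when $Pf\geq0$ on $E$.}
\end{equation}
This proves the claim. It also shows that \emph{every solution vanishes at each
simple zero of $f$ in the interior of $E$.}

\bigskip

\S 3. We now construct $w$. We use Akhiezer's uniformization: the modulus
$k\in(0,1)$, the number $\rho\in(0,K)$ and the variable $u$ are defined by
\begin{equation}\label{x}
 k^2=\frac{2(\beta-\alpha)}{(1-\alpha)(1+\beta)},\qquad
 \sn^2\rho=\frac{1-\alpha}2,\qquad
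 x=\alpha+\frac{1-\alpha^2}{2(\sn^2u-\sn^2\rho)} .
\end{equation}
The function $\sn^2u$ maps the rectangle with vertices $0$, $-\ii K'$, $K-\ii K'$, $K$
conformally onto the lower half-plane, and takes the values $0,\infty,k^{-2},1$ at
these vertices. So $x$ maps the rectangle onto the upper half-plane, the vertices go
to $-1,\alpha,\beta,1$, and $\rho$ goes to $\infty$. By reflection, $x$ maps the
strip $0<\re u<K$, taken modulo $2\ii K'$, conformally onto $D$. The two boundary
lines correspond to the two cuts.

We recall the following properties of Jacobi's functions $H$ and $\Theta$
(\cite{AE}, \cite[Ch.~XXI, XXII]{WW}). Both are entire and real on the real axis,
where $\Theta>0$. The function $H$ is odd and $\Theta$ is even. Their zeros are
simple and lie at $0$ and $\ii K'$ respectively, modulo $2K$ and $2\ii K'$.
Further, $H(u+2K)=-H(u)$ and $\Theta(u+2K)=\Theta(u)$, and the shift
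$u\mapsto u+2\ii K'$ multiplies both by $-e^{\pi(K'-\ii u)/K}$. As usual,
$\Theta_1(u)=\Theta(u+K)$.

For $0\leq a\leq K$ consider the quotients
\[
 \psi_a(u)=\frac{H(u-a)}{H(u+a)},\qquad \chi_a(u)=\frac{\Theta(u-a)}{\Theta(u+a)} .
\]
They are constant for $a=0$ and for $a=K$. For $0<a<K$ they are holomorphic in the
closed strip, and each has there one simple zero modulo $2\ii K'$, at $a$ and at
$a+\ii K'$ respectively. They have period $2K$, acquire the factor $e^{2\pi\ii a/K}$
under $u\mapsto u+2\ii K'$, and pass into their reciprocals under $u\mapsto-u$.
On the boundary lines $\bar u\equiv-u\pmod{2K}$, so both have modulus one there.

Along a boundary segment of length $2K'$, traversed upwards, the argument of either
quotient thus changes by $2\pi(a/K+j)$ with an integer $j$. On $\re u=K$ the change
is continuous in $a\in[0,K)$ and vanishes for $a=0$, so $j=0$. On $\re u=0$ it is
continuous in $a\in(0,K]$ and vanishes for $a=K$, so $j=-1$. By symmetry in the real
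axis, the two edges of a cut contribute equally. Hence, for $0<a<K$, as $x$ moves
from left to right along the upper edges, the argument of $\psi_a$ or $\chi_a$
increases by
\begin{equation}\label{arg}
 \pi\left(1-\frac aK\right)\ \text{ on }[-1,\alpha],\qquad\quad
 \pi\,\frac aK\ \text{ on }[\beta,1].
\end{equation}

The power $\psi_\rho^N$ has the required zero at $x=\infty$, but in general it is
not single-valued in $D$. One factor $\chi_a$ corrects this. Write
\begin{equation}\label{p}
 N\rho=pK+\sigma,\qquad p\in\{0,1,\ldots,n\},\quad 0\leq\sigma<K,
\end{equation}
and put
\begin{equation}\label{w}
 w=\psi_\rho^N\,\chi_{K-\sigma}
  =\left[\frac{H(u-\rho)}{H(u+\rho)}\right]^{N}\frac{\Theta_1(u+\sigma)}{\Theta_1(u-\sigma)} .
\end{equation}
Since $N\rho+(K-\sigma)=(p+1)K$, this function has period $2\ii K'$. It is therefore
a holomorphic function of $x$ in $D$. It is real for real $u$ and has modulus one
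on the boundary lines, so (a) holds.

By (\ref{x}), the residue of $x$ at $u=\rho$ is $\kappa=\sn\rho\cn\rho/\dn\rho$.
Hence (b) holds with
\begin{equation}\label{lambda}
 \lambda=\tau^{N}\,\frac{\Theta_1(\rho+\sigma)}{\Theta_1(\rho-\sigma)},\qquad
 \tau=\lim_{u\to\rho}x\psi_\rho=\frac{\kappa H'(0)}{H(2\rho)}>0 .
\end{equation}
The number $\tau$ is the transfinite diameter of $E$, because $-\log|\psi_\rho|$ is
the Green function of $D$ with pole at infinity.\footnote{With $H_1(u)=H(u+K)$, the
standard formulas
\[
 \kappa=\frac{\Theta_1^2(0)}{H_1^2(0)}\,\frac{(HH_1)(\rho)}{(\Theta\Theta_1)(\rho)},\qquad
 H'(0)=\frac{(H_1\Theta)(0)}{\Theta_1(0)},\qquad
 H(2\rho)=\frac{2(HH_1\Theta\Theta_1)(\rho)}{(H_1\Theta\Theta_1)(0)}
\]
give the expression used in \cite{A}:
$\tau=\frac12\left[\frac{\Theta(0)\Theta_1(0)}{\Theta(\rho)\Theta_1(\rho)}\right]^2$.}

If $\sigma>0$, the only finite zero of $w$ is the simple zero at the point
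$c=x(K-\sigma+\ii K')$ of $(\alpha,\beta)$, and (c) holds with this $c$. If
$\sigma=0$, then $w=\psi_\rho^N$ has no finite zero, and (c) holds with
\emph{every} $c\in[\alpha,\beta]$.

Finally, $w=(-1)^N$ at $u=0$ and $w=1$ at $u=K$. By (\ref{arg}) and (\ref{p}), we may
therefore choose $\theta$ on the two intervals so that
\begin{equation}\label{theta}
 \theta(-1)=N\pi,\quad \theta(\alpha)=p\pi,\quad
 \theta(\beta)=\begin{cases}(p+1)\pi,&\sigma>0,\\ p\pi,&\sigma=0,\end{cases}
 \quad \theta(1)=0 .
\end{equation}

\bigskip

\S 4. We now know that (\ref{f}) is a solution and that the minimum is $4\lambda$.
To list all solutions, we separate two cases.

\smallskip
\textit{First case:} $\sigma>0$.

By (\ref{fE}) and (\ref{theta}), $f$ has at least $n-p$ distinct zeros in
$(-1,\alpha)$ and at least $p$ in $(\beta,1)$. These are then all its zeros, and they
are simple. Every solution vanishes at them, so $f$ is the only solution.

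To bring $f$ into Akhiezer's form, put
\begin{equation}\label{star}
 (\Theta_*,\eta)=(\Theta,\alpha)\ \text{ for odd }p,\qquad
 (\Theta_*,\eta)=(\Theta_1,\beta)\ \text{ for even }p .
\end{equation}
Then $\Theta_1(u\pm\sigma)=\Theta_*(u\pm N\rho)$ by (\ref{p}). Moreover,
\[
 \frac{x-c}{x-\eta}=\mathrm{const}\cdot\frac{\Theta_1(u+\sigma)\Theta_1(u-\sigma)}{\Theta_*^2(u)},
\]
since the two sides are elliptic functions with the same zeros and poles. Inserting
this and (\ref{w}) into (\ref{f}), we obtain, with a constant $C$,
\begin{multline}\label{final}
 f(x)=C\,\frac{x-\eta}{r(x)}\Biggl\{
 \left[\frac{H(\rho-u)}{H(\rho+u)}\right]^{N}\frac{\Theta_*^2(u+N\rho)}{\Theta_*^2(u)}\\
 -\left[\frac{H(\rho+u)}{H(\rho-u)}\right]^{N}\frac{\Theta_*^2(u-N\rho)}{\Theta_*^2(u)}
 \Biggr\}.
\end{multline}

\smallskip
\textit{Second case:} $\sigma=0$ (so that $p\geq1$).

Now (\ref{f}) gives a solution $(x-c)\varphi(x)$ for each $c\in[\alpha,\beta]$, where
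\begin{equation}\label{phi}
 \varphi(x)=\frac{\tau^N}{r(x)}\left\{
 \left[\frac{H(u+\rho)}{H(u-\rho)}\right]^{N}-\left[\frac{H(u-\rho)}{H(u+\rho)}\right]^{N}\right\}.
\end{equation}
Subtracting two of these solutions shows that $\varphi$ is a polynomial; it is monic
of degree $n-1$. By (\ref{fE}) and (\ref{theta}), it has $n-p$ zeros in $(-1,\alpha)$
and $p-1$ in $(\beta,1)$, all simple. Every solution is therefore of the form
$(x-\vartheta)\varphi(x)$. By (\ref{min}) we must have $(x-\vartheta)(x-c)\geq0$ on
$E$, which forces $\alpha\leq\vartheta\leq\beta$.

\smallskip
We have proved Akhiezer's theorem, together with the value of the minimum:

\smallskip
\emph{Let $n\geq1$ and $N=n+1$, and define $\rho$, $p$, $\sigma$ by \eqref{x} and
\eqref{p}. If $\sigma>0$, the problem has exactly one solution. It is given by
\eqref{star} and \eqref{final}, and it has $n-p$ simple zeros in $(-1,\alpha)$ and $p$
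in $(\beta,1)$. If $\sigma=0$, the solutions are exactly the polynomials
$(x-\vartheta)\varphi(x)$ with $\alpha\leq\vartheta\leq\beta$, where $\varphi$ is given
by \eqref{phi}. In both cases}
\begin{equation}\label{value}
 \min\int_E|x^n+p_1x^{n-1}+\cdots+p_n|\ud x
 =4\tau^{n+1}\,\frac{\Theta_1(\rho+\sigma)}{\Theta_1(\rho-\sigma)} .
\end{equation}

\medskip
R~e~m~a~r~k.

Let $\sigma=0$. The argument applied to $f$ in \S 2 shows that $T=\tau^N(1/w+w)$ is a
monic polynomial of degree $N$, equal to $2\tau^N\cos\theta$ on $E$. It has an
extremum at each zero of $\varphi$. Since $T(\alpha)=T(\beta)$, its remaining
critical point $\gamma$ lies in $(\alpha,\beta)$. Thus one of the solutions is a
derivative:
\[
 f_0(x)=(x-\gamma)\varphi(x)=\frac1N\,T'(x).
\]

Carrying out the differentiation gives
$\frac{\mathrm d}{\mathrm dx}\log\psi_\rho=-(x-\gamma)/r$, so $\psi_\rho'(u)$ vanishes
where $x=\gamma$. Now $\psi_\rho'(u)/\psi_\rho(u)$ is an even elliptic function whose
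only poles are simple ones at $\pm\rho$, with residue $1$ at $\rho$. It therefore
equals $(x-\gamma)/\kappa$. We put $u=\ii K'$ and note that $\psi_\rho(u+\ii K')$ is a
constant multiple of $\chi_\rho(u)$, since the two have the same zeros, poles and
multipliers. This gives
\[
 \gamma=\alpha+2\kappa\,\frac{\Theta'(\rho)}{\Theta(\rho)} .
\]

By (\ref{theta}), $\theta$ passes from $N\pi$ to $0$ with no jump across the gap. So
$T$ takes the values $\pm2\tau^N$ alternately at $N+1$ points of $E$, and
$f_0\,|r/(x-\gamma)|=2\tau^N\sin\theta$ does so at $n+1$ points. A monic competitor
with a smaller maximum would differ from $T$, respectively from $f_0$, by a
polynomial with more sign changes than its degree allows. We thus obtain the relation
of Bernstein's type found in \cite{A}:
\[
 \min_P\int_E|P|\ud x=2\min_P\max_E\left|\frac{r(x)P(x)}{x-\gamma}\right|
 =2\min_Q\max_E|Q|=4\tau^{n+1},
\]
where $P$ and $Q$ are monic of degrees $n$ and $n+1$.

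\bigskip

\S 5. The division into cases can be read off from the position of $\beta$. Fix $n$
and $\alpha=\cos2t_0$, where $0<t_0<\pi/2$. Then
\[
 \rho=\int_0^{t_0}\frac{\ud t}{\sqrt{1-k^2\sin^2t}},\qquad
 K=\int_0^{\pi/2}\frac{\ud t}{\sqrt{1-k^2\sin^2t}} .
\]
As $\beta$ increases from $\alpha$ to $1$, the modulus $k$ increases from $0$ to $1$.
An increase of $k$ multiplies the integrand by a strictly increasing function of $t$,
and $K\to\infty$ as $k\to1$ while $\rho$ stays bounded. Hence $\rho/K$ decreases
strictly and continuously from $2t_0/\pi$ to $0$.

Let $q$ be the largest integer less than $2Nt_0/\pi$. For each $j=1,\ldots,q$ there is
then exactly one value $\beta=\beta_j$ with $N\rho=jK$. Put $\beta_0=1$ and
$\beta_{q+1}=\alpha$. \emph{For $\beta_{j+1}<\beta<\beta_j$ the solution is unique and
is given by \eqref{star} and \eqref{final} with $p=j$. For
$\beta=\beta_1,\ldots,\beta_q$ there are infinitely many solutions.}

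Now fix $\alpha$ and $\beta$ and let $n$ grow. The last factor in (\ref{value}) is
$\chi_{K-\sigma}(\rho)$. It is continuous in $\sigma\in[0,K]$, equals $1$ at both ends,
and is less than $1$ in between by the maximum principle. Therefore \emph{the minimum
is asymptotic to $4\tau^{n+1}$ along a sequence of degrees if and only if
$\min(\sigma,K-\sigma)\to0$ along that sequence.}\footnote{This contains the
asymptotic formula of \cite[\S 6]{A}. The condition appears in the translation as
$\sigma\to\infty$; since $\sigma\leq K$, we read it as $\sigma\to0$.}

\bigskip

\S 6. For even $n$, formula (\ref{final}) is the one given in \cite[\S 7]{A}. For
$n=2m+1$, Akhiezer writes the solution as a product of two polynomials. To recover
them, we factor the difference of squares in (\ref{final}). The function
\[
 \Phi(u)=\left[\frac{H(\rho-u)}{H(\rho+u)}\right]^{m+1}\frac{\Theta_*(u+N\rho)}{\Theta_*(u)}
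\]
has periods $2K$ and $2\ii K'$, and $f=\mathrm{const}\cdot UV$ with
\[
 V=\Phi(-u)+\Phi(u),\qquad U=\frac{x-\eta}{r(x)}\bigl\{\Phi(-u)-\Phi(u)\bigr\}.
\]
Passing to the opposite edge of a cut interchanges $\Phi(u)$ and $\Phi(-u)$ and
reverses the sign of $r$. Also, $U$ and $V$ are $O(|x-x_0|^{-1/2})$ at each end point
$x_0$. As in \S 2, they are therefore polynomials, of degrees $m$ and $m+1$. Up to a
constant factor, they are the pair $(12_1)$ of \cite{A} for odd $p$ and the pair
$(12_2)$ for even $p$. If $\sigma>0$, the count in \S 4 shows that $\theta=j\pi$ at the
$j$-th zero of $f$ from the right. Since $w=\Phi(u)/\Phi(-u)$, these zeros belong
alternately to $V$ and to $U$.

Lastly, for $\sigma>0$ and any $n$, the choice of $(\Theta_*,\eta)$ opposite to
(\ref{star}) does not give a solution. By uniqueness, it is enough to see that the two
choices give different functions. For either choice, (\ref{final}) has the form
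$rf=A(u)-A(-u)$, where
\[
 A(u)=\mathrm{const}\cdot(x-\eta)\,\psi_\rho^N(u)\,\frac{\Theta_*^2(u+N\rho)}{\Theta_*^2(u)}
\]
is elliptic, vanishes at $\rho$, and has its only pole at $-\rho$. If the two choices
gave the same $f$, the difference of the two functions $A$ would be even, hence free
of poles, hence zero. This is impossible, because exactly one of them vanishes at
$u=\ii K'-N\rho$.

\end{document}
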